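\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\hm}{\omega}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capp}{Cap}

\begin{document}

\title[A critical exponent for chord-arc domains]{A critical exponent in the characterization of chord-arc domains by harmonic measure}
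\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A uniform domain in $\ree$ with Ahlfors-David regular boundary is chord-arc exactly when its Poisson kernel satisfies a reverse H\"older inequality with some exponent $q>1$. For planar quasidisks, Ahlfors-David regularity need not be assumed: it follows from the reverse H\"older inequality and the qualitative Smirnov condition. We show that for $n\geq 2$ the corresponding statement depends on $q$. There is a critical exponent $q_n\in(1,2-1/n]$ such that the statement is true for $q\geq q_n$, in particular for Dahlberg's exponent $q=2$, and false for $1<q<q_n$. Below $q_n$, every smooth NTA domain can be approximated by smooth, uniformly NTA domains of arbitrarily large area whose Poisson kernels satisfy the reverse H\"older inequality with a fixed constant.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{s1}

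The definition of a chord-arc domain $\om\subset\ree$ has two parts. One is a condition of accessibility: $\om$ is an NTA domain in the sense of \cite{JK1}, that is, a uniform domain with exterior corkscrews. The other is a condition of size: $\pom$ is Ahlfors-David regular (ADR), so that the surface measure $\sigma$ gives mass comparable to $r^n$ to each surface ball of radius $r$. Precise definitions are in Section \ref{s2}.

David and Jerison \cite{DJ} and Semmes \cite{Se} proved that the harmonic measure $\hm$ of a chord-arc domain belongs to $A_\infty(\sigma)$. In other words, the Poisson kernel $k=d\hm/d\sigma$ satisfies, for some $q>1$ and $A<\infty$ and for all surface balls $\Delta$,
\begin{equation}\tag{$RH_q$}
\Big(\frac1{\sigma(\Delta)}\int_\Delta k^q\,d\sigma\Big)^{1/q}\leq A\,\frac{\hm(\Delta)}{\sigma(\Delta)} .
\end{equation}
This is the estimate that expresses solvability of the Dirichlet problem in $L^{q'}(\sigma)$, $q'=q/(q-1)$. Azzam, Hofmann, Martell, Nystr\"om and Toro \cite{AHMNT}, building on \cite{HMU}, obtained the converse: a uniform domain with ADR boundary and $\hm\in A_\infty(\sigma)$ is chord-arc. Later work weakened and then removed the connectivity hypothesis \cite{HLMN,Az}, and led to the geometric characterization of $L^p$ solvability in \cite{AHMMT}; see \cite{To} for a recent survey. In all these results the ADR property is a standing assumption. Harmonic measure recovers the first half of the chord-arc condition, and the second half is taken for granted. Absolute continuity in NTA domains that merely have finite perimeter is studied in \cite{Ba,AMT}.

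The classical planar theorem is stronger in this respect. By work of Lavrentiev and of Jerison and Kenig \cite{JK2} (see \cite[Chapter 7]{Po}), a rectifiable quasidisk is chord-arc if and only if it is a Smirnov domain and $\hm\in A_\infty(\sigma)$. Here Ahlfors-David regularity is a \emph{conclusion}. The Smirnov condition is purely qualitative, and holds for every smooth domain. It cannot be dropped, because of the non-circular domains with constant Poisson kernel in \cite{KL,DSS}. The pseudospheres of Lewis and Vogel \cite{LV1,LV2,LV3} show that some such condition is needed in every dimension.

We determine to what extent the planar theorem holds in $\ree$, $n\geq2$. We call a bounded domain \emph{admissible} if it is uniform and its boundary is lower regular for Hausdorff content (Definition \ref{d:adm}). No upper bound on $\sigma$ is involved. Bounded NTA domains are admissible, and so are the bounded uniform domains with ADR boundary treated in \cite{AHMNT}. Our Smirnov condition is
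\begin{equation}\tag{$S_q$}
\int_{\pom}\Big(\sup_{r>0}\frac{\hm(B(x,r))}{r^n}\Big)^{q-1}\,d\hm(x)<\infty ,
\end{equation}
with no bound on the value of the integral. Smooth domains satisfy it. For a quasidisk with Riemann map $f$ it says that $1/f'\in H^{q-1}$, which, given $(RH_q)$, is the classical Smirnov condition.

In the plane the exponent $q$ plays no role. In higher dimensions it decides the answer. In Section \ref{s3} we define a number $q_n$ and show that
\begin{equation}\label{e:qn}
1<q_n\leq 2-\frac1n,\qquad n\geq 2 .
\end{equation}

\begin{theorem}[Rigidity]\label{t1}
Let $n\geq2$ and $q\geq q_n$. Suppose that $\om\subset\ree$ is $M$-admissible, that $\sigma(\pom)<\infty$, and that $\hm\ll\sigma$ satisfies $(RH_q)$ with constant $A$. Then $\om$ is a chord-arc domain if and only if $(S_q)$ holds. In that case the chord-arc constants depend only on $n$, $M$ and $A$.
\end{theorem}

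\begin{theorem}[Flexibility]\label{t2}
Let $n\geq2$ and $1<q<q_n$.
\begin{enumerate}
\item For each $M$ there are $M'$ and $A$, depending only on $n,q,M$, with the following property. For every smooth $M$-admissible domain $\om_0\subset\ree$ and every $\eps>0$ there is a smooth $M'$-admissible domain $\om$ which is $\eps$-close to $\om_0$, satisfies $(RH_q)$ with constant $A$, and has $\sigma(\pom)>1/\eps$. The NTA constants of $\om$ are controlled by $n$, $q$, $M$ and the NTA constants of $\om_0$.
\item There is a bounded NTA domain in $\ree$, of finite boundary area and smooth except at one point, which satisfies $(RH_q)$ and $(S_q)$ and is not a chord-arc domain.
\end{enumerate}
\end{theorem}

Here $\eps$-close means that the boundaries are within Hausdorff distance $\eps$, and that the domains agree off the $\eps$-neighborhood of $\partial\om_0$.

Thus the planar theorem extends to $\ree$ if and only if $q\geq q_n$. Below $q_n$, the reverse H\"older inequality places no constraint on the large scale shape of a smooth domain. For instance, let $\om_0$ be a large ball from which we remove the balls inscribed in the $m$-th generation cubes of an $n$-dimensional corner Cantor set in $\ree$. These domains are admissible uniformly in $m$. Theorem \ref{t2} then shows that the exterior corkscrew condition, which is the main conclusion of \cite{AHMNT}, is lost together with the ADR hypothesis. In the other direction, \eqref{e:qn} gives the following explicit statement.

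\begin{corollary}\label{c1}
Let $\om\subset\ree$, $n\geq 2$, be a smooth $M$-admissible domain that satisfies $(RH_{2-1/n})$ with constant $A$, for example because it satisfies $(RH_2)$. Then $\om$ is chord-arc with constants depending only on $n$, $M$ and $A$.
\end{corollary}

The exponent $q_n$ also has a description in terms of electrostatics. By a \emph{conductor} we mean the closure $K$ of a smooth bounded open set such that $\ree\setminus K$ is connected. We let $v_K$ be the harmonic function off $K$ which vanishes on $\partial K$ and tends to $1$ at infinity, so that $\capp(K)=\int_{\partial K}|\nabla v_K|\,d\sigma$.

\begin{corollary}\label{c2}
Let $n\geq2$ and $q>1$. There is $c>0$ such that
\begin{equation}\label{e:cap}
\int_{\partial K}|\nabla v_K|^q\,d\sigma\geq c\,\capp(K)\qquad\text{for all conductors }K\subset \overline{B(0,2)}
\end{equation}
if and only if $q\geq q_n$.
\end{corollary}

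The definition of $q_n$ is variational, and we do not determine its numerical value. The two bounds in \eqref{e:qn} come from known results. The upper bound rests on the Stein-Weiss subharmonicity of $|\nabla u|^{(n-1)/n}$ \cite{SW}, and for $q\geq 2-1/n$ a sharp form of \eqref{e:cap} is due to Agostiniani and Mazzieri \cite{AM}. The lower bound is Wolff's lemma \cite{Wo}, extended to all dimensions in \cite{LVV}. From \cite{Wo} and \cite{LV1,LV2} we also take the idea of adding small bumps to a domain at widely separated scales, and from \cite{LV1,LV2} that of adding them where the Poisson kernel is too large.

Two points are new. First, a single exponent governs both directions: a conductor that violates \eqref{e:cap} can itself be used as a bump. Second, by the maximum principle, finitely many rounds of bumps cannot make the Poisson kernel small everywhere. We therefore use a stopping rule with a moving threshold. It terminates after finitely many rounds, and it yields $(RH_q)$ at all scales with a constant independent of the number of rounds.

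Section \ref{s2} collects definitions and standard estimates, and Section \ref{s3} introduces $q_n$. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4} and \ref{s5}. An appendix contains a proof of Wolff's lemma.

\section{Preliminaries}\label{s2}

\subsection{Notation and conventions}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item Throughout, $n\geq2$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on the parameters in the statement being proved, and $a\approx b$ if $a\lesssim b\lesssim a$.
\item For a domain $\om$ we put $\delta(X)=\dist(X,\pom)$, and $\Delta(x,r)=B(x,r)\cap\pom$ for $x\in\pom$. The letter $\sigma$ stands for $H^n$ restricted to the boundary under discussion, and $H^n_\infty$ is Hausdorff content.
\item An open set is \emph{smooth} if near each boundary point it is the region above a $C^\infty$ graph.
\item $\hm^X$ and $G(X,\cdot)$ are harmonic measure and the Green function with pole $X$. The latter is extended by zero outside $\om$. We write $k^X=d\hm^X/d\sigma$. In a smooth domain, $k^X=|\nabla G(X,\cdot)|$ on $\pom$.
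\end{list}

\subsection{Some definitions}

\begin{definition}[\bf Uniform, NTA and chord-arc domains]
A domain $\om$ is \emph{$M$-uniform} if any $X,Y\in\om$ are joined by a curve of length at most $M|X-Y|$ along which $\delta(Z)\geq \dist(Z,\{X,Y\})/M$. Such a domain has \emph{interior corkscrews}: for $x\in\pom$ and $0<r<\diam\pom$, the set $\om\cap B(x,r)$ contains a ball $B(X_{\Delta(x,r)},cr)$. It is \emph{NTA} if it also has \emph{exterior corkscrews}, that is, if the same is true of $B(x,r)\setminus\overline\om$. It is \emph{chord-arc} if moreover $\pom$ is \emph{ADR}, meaning that $\sigma(\Delta(x,r))\approx r^n$ for these $x$ and $r$.
\end{definition}

\begin{definition}[\bf Admissible domain]\label{d:adm}
A bounded domain $\om$ with a marked point $X_0$ is \emph{$M$-admissible} if it is $M$-uniform, $\delta(X_0)\geq \diam(\om)/M$, and
\begin{equation}\label{e:content}
H^n_\infty(\Delta(x,r))\geq r^n/M,\qquad x\in\pom,\ 0<r<\diam\pom .
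\end{equation}
We write $\hm=\hm^{X_0}$ and $k=k^{X_0}$. Conditions $(RH_q)$ and $(S_q)$ refer to this pole.
\end{definition}

Interior and exterior corkscrews in $B(x,r)$ imply the lower bound \eqref{e:content} for that ball, since every segment joining the two corkscrew balls meets $\pom$.

\begin{definition}[\bf Closeness]\label{d:close}
An open set $\om$ is \emph{$a$-close} to an open set $D$ in a ball $B$ if $\om$ and $D$ agree on $\{X\in B:\dist(X,\partial D)>a\}$, and every point of $B\cap\partial D$ is within distance $a$ of $\pom$. If no ball is mentioned, then $B=\ree$.
\end{definition}

\begin{remark}\label{r:scale}
For the open sets below, which are bounded or have unbounded boundary, uniformity can be checked one scale at a time. Suppose that for all $x\in\pom$ and $0<r<\diam\pom$:
\begin{enumerate}
\item[(G1)] $\om\cap B(x,r)$ contains a ball of radius $r/M_1$;
\item[(G2)] any two points of $\om\cap B(x,10r)$ with $\delta\geq r/(10M_1)$ are joined in $\om$ by a curve of length at most $M_2r$ on which $\delta\geq r/M_2$.
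\end{enumerate}
Let $X,Y\in\om$ with $|X-Y|\geq\delta(X)/2$. Join each of the two points to corkscrew points of dyadically increasing size above its nearest boundary point, up to size about $|X-Y|$, and then apply (G2) once more. This gives the Harnack Chain condition. By the theorem in the appendix of \cite{AHMNT}, $\om$ is then uniform, with a constant depending on $n,M_1,M_2$.

Suppose next that $\om$ is $\eta r$-close in $B(x,r/\eta)$ to an $M_0$-uniform domain $D$ with $\diam\partial D\geq r/2$, and that $\eta$ is small in terms of $M_0$. Then (G1) and (G2) hold at $(x,r)$ with constants depending only on $M_0$. Indeed, the relevant balls and curves of $D$ stay at distance $\gtrsim r$ from $\partial D$, and so they serve for $\om$ too. Exterior corkscrews pass from $D$ to $\om$ in the same way.
\end{remark}

\subsection{Harmonic measure in admissible domains}

Condition \eqref{e:content} implies the capacity density condition. The following estimates are standard in uniform domains satisfying that condition; see \cite{JK1} for NTA domains and \cite{AH,AkHMT} in general. Part (d) follows from (b), the Carleson estimate and boundary H\"older continuity.

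\begin{lemma}\label{l:std}
Let $\om$ be $M$-admissible. There are $\kappa\geq4$ and $\alpha>0$, depending only on $n$ and $M$, such that for $\Delta=\Delta(x,r)$ and $X,X'\in\om\setminus B(x,\kappa r)$:
\begin{enumerate}
\item[(a)] $\hm^X(\Delta(x,2r))\lesssim\hm^X(\Delta)$;
\item[(b)] $\hm^X(\Delta)\approx r^{n-1}G(X,X_\Delta)$;
\item[(c)] $\hm^X(E)/\hm^X(\Delta)\approx\hm^{X'}(E)/\hm^{X'}(\Delta)$ for Borel sets $E\subset\Delta$;
\item[(d)] $\hm^X(\Delta(x,s))\lesssim (s/r)^{n-1+\alpha}\,\hm^X(\Delta)$ for $0<s<r$.
\end{enumerate}
For the pole $X_0$, parts {\rm(a)} and {\rm(d)} hold for all $r\lesssim\diam\om$.
\end{lemma}

\section{The critical exponent}\label{s3}

A \emph{bump} is a smooth connected open set $H\subset\ree$ which agrees with the half-space $\{x_{n+1}>0\}$ outside a compact subset of $B(0,1)$. Its boundary need not be a graph, or even connected.

Each bump carries a unique harmonic function $h$ such that $h=0$ on $\partial H$ and $w=h-x_{n+1}$ is bounded. This function is positive. By odd reflection, $w$ extends to a bounded harmonic function outside $B(0,1)$, and its expansion at infinity begins with a dipole. Hence
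\begin{equation}\label{e:decay}
|w(X)|\leq C_H\frac{|x_{n+1}|}{|X|^{n+1}},\qquad |\nabla^jw(X)|\leq \frac{C_{H,j}}{|X|^{n+j}},\qquad |X|\geq2 .
\end{equation}
By \eqref{e:decay} and Hopf's lemma, $|\nabla h|$ is bounded above and below on $\partial H$, and the integral
\[
E_q(H):=\int_{\partial H}\big(|\nabla h|^q-|\nabla h|\big)\,d\sigma
\]
converges absolutely. It is a convex and differentiable function of $q$, and $E_1(H)=0$. It is defined in the same way for a similar copy of a bump, and its sign does not change under similarities.

\begin{definition}[\bf Critical exponent]
We set
\[
q_n:=\sup\{q>1: E_q(H)<0\text{ for some bump }H\subset\ree\}.
\]
\end{definition}

The set on the right is not empty, because of the following lemma of Wolff \cite{Wo,LVV}, which is proved in the appendix.

\begin{lemma}\label{l:wolff}
There is a bump, bounded by a graph, with $\int_{\partial H}|\nabla h|\log|\nabla h|\,d\sigma<0$.
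\end{lemma}

\begin{lemma}\label{l:qn}
The bounds \eqref{e:qn} hold. For $q>1$, a bump with $E_q(H)<0$ exists if and only if $q<q_n$.
\end{lemma}

\begin{proof}
The integral in Lemma \ref{l:wolff} is the derivative of $E_q(H)$ at $q=1$. Therefore $q_n>1$.

Let $H$ be any bump and $p=1-1/n$. By \cite{SW}, $|\nabla h|^p$ is subharmonic. The smooth function $F=(|\nabla h|^2+\eps)^{p/2}-(1+\eps)^{p/2}$ is an increasing convex function of $|\nabla h|^p$, so it is subharmonic too. Green's formula and \eqref{e:decay} give
\[
0\leq\int_{H\cap B(0,R)}h\,\Delta F\,dX=\int_{\partial H\cap B(0,R)}F\,|\nabla h|\,d\sigma+O(1/R).
\]
Letting $R\to\infty$ and then $\eps\to0$, we find that $E_{2-1/n}(H)\geq0$. By convexity, $E_q(H)\geq0$ for all $q\geq 2-1/n$. The last assertion follows from the convexity and continuity of $q\mapsto E_q(H)$.
\end{proof}

\begin{lemma}\label{l:cap}
If $q\geq q_n$, then \eqref{e:cap} holds with $c=c(n,q)$.
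\end{lemma}

\begin{proof}
The set $H=\{x_{n+1}>-5\}\setminus K$ is a similar copy of a bump. Its function $h$ satisfies $h\leq x_{n+1}+5$. Hence $|\nabla h|\leq1$ on the hyperplane $\{x_{n+1}=-5\}$, and the hyperplane contributes a non-positive amount to $E_q(H)$. Since $E_q(H)\geq0$, we obtain
\begin{equation}\label{e:onK}
\int_{\partial K}|\nabla h|^q\,d\sigma\geq\int_{\partial K}|\nabla h|\,d\sigma .
\end{equation}
The function $h$ dominates the one associated with the conductor $\overline{B(0,2)}$, so $c(n)\leq h\leq9$ on $\partial B(0,4)$. Likewise $1/2\leq v_K\leq1$ there. By the maximum principle, $h\approx v_K$ in $B(0,4)\setminus K$, with dimensional constants. Therefore $|\nabla h|\approx|\nabla v_K|$ on $\partial K$, and \eqref{e:onK} gives \eqref{e:cap}.
\end{proof}

\section{The proof of Theorem \ref{t1}}\label{s4}

Suppose first that $\om$ is chord-arc. Then the supremum in $(S_q)$ is at most a constant times the Hardy-Littlewood maximal function of $k$ on $(\pom,\sigma)$. That maximal function dominates $k$ and belongs to $L^q(\sigma)$, so $(S_q)$ holds.

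For the converse, note that $(RH_q)$ and $(S_q)$ persist when $q$ is decreased. We may thus assume that $q=q_n$. By \eqref{e:qn} and Lemma \ref{l:cap}, it suffices to prove the following.

\begin{lemma}\label{l:rigid}
Let $1<q<2$ be such that \eqref{e:cap} holds. Let $\om$ be $M$-admissible with $\sigma(\pom)<\infty$ and $\hm\ll\sigma$, and assume $(S_q)$ and $(RH_q)$ with constant $A$. Then $\om$ is chord-arc, with constants depending only on $n,q,M,A$.
\end{lemma}

\begin{proof}
By H\"older's inequality and $(RH_q)$,
\[
\frac{\hm(E)}{\hm(\Delta)}\leq A\Big(\frac{\sigma(E)}{\sigma(\Delta)}\Big)^{1/q'},\qquad E\subset\Delta .
\]
Since $\hm$ is doubling, it follows that $\sigma$ is doubling. Fix $X\in\om$, and let $\hat x$ be a boundary point nearest to $X$. We claim that
\begin{equation}\label{e:upper}
\sigma\big(\Delta(\hat x,\delta(X))\big)\lesssim\delta(X)^n .
\end{equation}
Applied to corkscrew points, this gives the upper ADR bound, and the lower bound follows from \eqref{e:content}. By Lemma \ref{l:std}(c), $(RH_q)$ implies the scale invariant $A_\infty$ condition. Then \cite[Theorem 1.2]{AHMNT}, which says that a uniform domain with ADR boundary and $\hm\in A_\infty$ is chord-arc, finishes the proof.

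To prove \eqref{e:upper}, we translate and dilate so that $X=0$ and $\delta(X)=1$. Put $G=G(0,\cdot)$ and $\gamma=(n+1)q-2n$.

\smallskip\noindent{\bf Step 1:} \emph{a lower bound on level sets.}
For almost every small $t>0$, the set $\om_t=\{G>t\}$ is a smooth bounded domain containing $B(0,1/2)$. Write $Y^*=Y/|Y|^2$. Then $K_t=\{0\}\cup\{Y^*:Y\notin\om_t\}$ is a conductor in $\overline{B(0,2)}$. It contains the image of $\Delta(\hat x,1)$, so \eqref{e:content} gives $\capp(K_t)\gtrsim1$. By the Kelvin transform,
\[
v_{K_t}(Y^*)=c_n|Y|^{n-1}(G(Y)-t).
\]
For $Y\in\partial\om_t$ we thus have $|\nabla v_{K_t}(Y^*)|=c_n|Y|^{n+1}|\nabla G(Y)|$, while $d\sigma(Y^*)=|Y|^{-2n}d\sigma(Y)$. So \eqref{e:cap} says that $\int_{\{G=t\}}|Y|^\gamma|\nabla G|^q\,d\sigma\gtrsim1$. By the coarea formula, for all small $s$,
\begin{equation}\label{e:layer}
\frac1s\int_{L_s}|Y|^\gamma\,|\nabla G(Y)|^{q+1}\,dY\gtrsim1,\qquad L_s:=\{s<G<2s\}.
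\end{equation}

\smallskip\noindent{\bf Step 2:} \emph{passage to the boundary.}
Let $\Theta(y,r)=\hm^X(\Delta(y,r))/r^n$ and $\Delta_Y=\pom\cap B(Y,2\delta(Y))$. We have $\delta\leq\eta(s)$ on $L_s$, where $\eta(s)\to0$ as $s\to0$. For small $s$, $Y\in L_s$ and $y\in\Delta_Y$, Lemma \ref{l:std}(a),(b) and Harnack's inequality give
\begin{equation}\label{e:cfms}
|\nabla G(Y)|\lesssim\frac{s}{\delta(Y)}\approx\Theta(y,\delta(Y))\approx\frac{\hm^X(\Delta_Y)}{\delta(Y)^n}.
\end{equation}
Also $|Y|\approx|y|$. Consequently
\[
\frac1s|Y|^\gamma|\nabla G(Y)|^{q+1}\lesssim\frac1{\delta(Y)^{n+1}}\int_{\Delta_Y}|y|^\gamma\,\Theta(y,\delta(Y))^{q-1}\,d\hm^X(y).
\]
Fix $y$. By \eqref{e:cfms} and Lemma \ref{l:std}(d), the points $Y\in L_s$ with $y\in\Delta_Y$ all have comparable values of $\delta(Y)$. Hence the integral of $\delta(Y)^{-n-1}$ over these points is bounded. By \eqref{e:layer} and Fubini's theorem,
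\[
1\lesssim\int_{\pom}|y|^\gamma\sup_{r\leq\eta(s)}\Theta(y,r)^{q-1}\,d\hm^X(y).
\]
By $(S_q)$ and Harnack's inequality, the integrand has an integrable majorant independent of $s$. This is the only use of $(S_q)$. Since $\sigma$ is finite, $\limsup_{r\to0}\sigma(\Delta(y,r))/r^n\leq C(n)$ for $\sigma$-a.e.\ $y$, by \cite[Theorem 6.2]{Ma}. So $\limsup_{r\to0}\Theta(y,r)\lesssim k^X(y)$ for $\sigma$-a.e.\ $y$, and therefore for $\hm^X$-a.e.\ $y$. Dominated convergence gives
\begin{equation}\label{e:global}
1\lesssim\int_{\pom}|y|^\gamma\,(k^X)^q\,d\sigma .
\end{equation}

\smallskip\noindent{\bf Step 3:} \emph{the area bound.}
Let $S=\sigma(\Delta(\hat x,1))$. For dyadic $R$ with $1\leq R\leq\diam\om$, cover $\{y\in\pom:R\leq|y|<2R\}$ by boundedly many surface balls $\Delta'$ centered on this set and of radius $R/(2\kappa M)$. Lemma \ref{l:std}(c) applies to each $\Delta'$ with the poles $X$ and $X_0$. Together with $(RH_q)$ it gives
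\[
\int_{\Delta'}(k^X)^q\,d\sigma\lesssim\sigma(\Delta')^{1-q}.
\]
By \eqref{e:content} and the doubling property of $\sigma$, we have $\sigma(\Delta')\gtrsim\max(S,R^n)$. Hence \eqref{e:global} implies
\[
1\lesssim\sum_{j\geq0}2^{j\gamma}\max(S,2^{jn})^{1-q}.
\]
The $j$-th term is at most $2^{j(q-n)}$, and $q<2\leq n$. The sum therefore tends to $0$ as $S\to\infty$, at a rate depending only on $n$ and $q$. Thus $S\lesssim1$, which is \eqref{e:upper}.
\end{proof}

This proves Theorem \ref{t1}, and with it Corollary \ref{c1}.

\section{The proof of Theorem \ref{t2}}\label{s5}

Fix $1<q<q_n$ and a bump $H$ with $E:=E_q(H)<0$. Put $p=q-1$, so that $k^q\,d\sigma=k^p\,d\hm$. In this section constants may depend on $H$, and hence on $n$ and $q$.

\subsection{Arrays of bumps}

Let $L\geq100$, and let $Z$ be an $L$-separated subset of $\{x_{n+1}=0\}$, possibly empty. For $z\in Z$ let $H_z=z+O_zH$, where $O_z$ is an orthogonal map fixing $e_{n+1}$, and let $h_z$ be the harmonic function of $H_z$. Let $H_Z$ be the domain that agrees with $H_z$ in $B(z,1)$ for each $z\in Z$, and with the upper half-space elsewhere. Let $h_Z$ be the unique harmonic function in $H_Z$ which vanishes on $\partial H_Z$ and differs from $x_{n+1}$ by a bounded function.

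The domains $H_Z$ are NTA with constants depending only on $H$. Indeed, at large scales and at small scales they are close to half-spaces, so that the second part of Remark \ref{r:scale} applies. In the remaining bounded range of scales, (G1), (G2) and the exterior corkscrew condition follow from the smoothness and connectedness of $H$.

\begin{lemma}\label{l:array}
If $L$ is large enough, depending on $H$, then $C_1^{-1}\leq|\nabla h_Z|\leq C_1$ on $\partial H_Z$, with $C_1=C_1(H)$. Moreover, let $z\in Z$, and let $V$ be a Borel set with $B(z,L/4)\subset V\subset B(z,4L)$ and $\dist(V,Z\setminus\{z\})\geq L/4$. Then
\[
\int_{V\cap\partial H_Z}\big(|\nabla h_Z|^q-|\nabla h_Z|\big)\,d\sigma\leq E/2 .
\]
\end{lemma}

\begin{proof}
Let $w_z=h_z-x_{n+1}$, extended by odd reflection outside $B(z,1)$. By \eqref{e:decay}, $\sum_zw_z$ is a bounded harmonic function in $H_Z$. The function $\tilde h=x_{n+1}+\sum_zw_z$ vanishes on the part of $\partial H_Z$ outside the balls $B(z,1)$. On $\partial H_Z\cap B(z,2)$ it equals $\sum_{z'\neq z}w_{z'}$, whose $C^3$ norm in that ball is $O(L^{-n-1})$. By the maximum principle and Schauder estimates, $|\nabla(\tilde h-h_Z)|\lesssim L^{-n-1}$ on $\partial H_Z$. Using \eqref{e:decay} again, we get
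\[
|\nabla h_Z(y)-\nabla h_z(y)|\lesssim L^{-n-1}\qquad\text{if }y\in\partial H_Z,\ \dist(y,Z\setminus\{z\})\geq L/4 .
\]
Taking $z$ nearest to $y$ proves the first assertion, which is trivial when $Z$ is empty. The set $V\cap\partial H_Z=V\cap\partial H_z$ has area $O(L^n)$, and the integrand of $E_q(H_z)$ has total mass $O(1/L)$ outside $B(z,L/4)$. So the integral in the lemma equals $E+O(1/L)$.
\end{proof}

We fix $L$ from now on.

\subsection{One round of bumps}

Let $\om$ be a smooth bounded domain with pole $X_0$ and Green function $G$. Extend its Poisson kernel $k$ to a positive continuous function on $\ree$. Let $U\subset\ree$ be open. For small $\rho>0$, let $Z_\rho$ be a maximal $L\rho$-separated subset of
\[
\{x\in\pom:\ B(x,\sqrt\rho)\subset U\}.
\]
Near $z\in Z_\rho$, write $\om$ as the region above the graph of a function $g_z$ over the tangent plane, and set $\Psi_z(x',t)=z+O_z(x',t+g_z(x'))$, where $O_z$ is orthogonal and sends $e_{n+1}$ to the inner normal. For every $z\in Z_\rho$ we replace $\om\cap\Psi_z(B(0,2\rho))$ by $\Psi_z(\rho H\cap B(0,2\rho))$. The result is a smooth domain $\om^\rho$ which is $3\rho$-close to $\om$ and agrees with $\om$ near the complement of $U$. Let $G^\rho$, $\hm^\rho$ and $k^\rho$ be the corresponding objects with pole $X_0$.

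\begin{lemma}\label{l:round}
There are $C_2>1$ and $0<\lambda<1$, depending only on $H$ and $q$, such that the following hold as $\rho\to0$.
\begin{enumerate}
\item For small $\rho$, $C_2^{-1}k\leq k^\rho\leq C_2k$ on $\partial\om^\rho$.
\item $k^\rho\to k$ uniformly on $\pom\setminus U$, and $G^\rho-G\to0$ uniformly.
\item $\int_Vf\,d\hm^\rho\to\int_Vf\,d\hm$ for every continuous $f$ and every Borel set $V\supset U$.
\item $\limsup\int_Uf\,(k^\rho)^p\,d\hm^\rho\leq\lambda\int_Uf\,k^p\,d\hm$ for every continuous $f\geq0$.
\item Let $\eta>0$. For small $\rho$, for all $x\in\partial\om^\rho$ and $0<r\leq\sqrt\rho$, the domain $\om^\rho$ is $\eta r$-close in $B(x,r/\eta)$ to a similar copy of some $H_Z$.
\end{enumerate}
Statements {\rm(3)} and {\rm(4)} are uniform for $f$ in a set which is compact in the supremum norm.
\end{lemma}

\begin{proof}
The domains $\om$ and $\om^\rho$ lie between the inner and outer parallel domains of $\om$ at distance $3\rho$. These are uniformly smooth, so the maximum principle gives
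\begin{equation}\label{e:GG}
|G^\rho-G|\leq C_\om\,\rho .
\end{equation}
Since $\int\varphi\,d\hm=\varphi(X_0)+\int G\,\Delta\varphi$ for test functions $\varphi$, it follows that $\hm^\rho\to\hm$ weakly.

We next describe the blow-ups. Take any sequences $\rho\to0$ and $x_\rho\in\pom$. Move $x_\rho$ to the origin, rotate the inner normal to $e_{n+1}$, and dilate by $1/\rho$. Along a subsequence, $x_\rho\to x$ and the rescaled domains $\om^\rho$ converge, locally in $C^\infty$, to some $H_Z$. The rescalings of $G/\rho$ converge to $k(x)\max(x_{n+1},0)$. By \eqref{e:GG} and Schauder estimates, the rescalings of $G^\rho/\rho$ converge along a further subsequence, locally in $C^1$ up to the boundary. The limit is harmonic in $H_Z$, vanishes on $\partial H_Z$, and differs from $k(x)x_{n+1}$ by a bounded function. So the limit is $k(x)h_Z$.

Arguing by contradiction and using Lemma \ref{l:array}, we obtain (1) with $C_2=2C_1$. If $x_\rho\notin U$, then $Z$ is empty and $h_Z=x_{n+1}$, which gives (2). Statement (3) follows from (2) and weak convergence, by passing to the complement of $V$.

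For $z\in Z_\rho$, let $V_z$ be the set of points of $B(z,3L\rho)$ which are strictly closer to $z$ than to any other point of $Z_\rho$. Add each point of a tie to one of the sets involved, so that the $V_z$ partition $\bigcup_zB(z,3L\rho)$. For small $\rho$ they are contained in $U$. Put $\hat k=k^\rho/k(z)$. Blowing up at $z$ and using Lemma \ref{l:array}, we see that for small $\rho$ and all $z\in Z_\rho$,
\[
\int_{V_z\cap\partial\om^\rho}(\hat k^q-\hat k)\,d\sigma\leq\frac E4\,\rho^n,\qquad\int_{V_z\cap\partial\om^\rho}\hat k\,d\sigma\lesssim (L\rho)^n .
\]
Hence there is $\lambda\in(0,1)$, depending only on $H$ and $q$, with
\[
\int_{V_z}(k^\rho)^p\,d\hm^\rho\leq\lambda\,k(z)^p\,\hm^\rho(V_z).
\]
Summing over $z$ and using (3), we get
\[
\limsup_{\rho\to0}\int_{\bigcup_zV_z}f\,(k^\rho)^p\,d\hm^\rho\leq\lambda\int_Uf\,k^p\,d\hm .
\]
Let $\psi\in C_c(U)$ with $0\leq\psi\leq1$. By the maximality of $Z_\rho$, the sets $V_z$ cover $\partial\om^\rho\cap\operatorname{supp}\psi$ when $\rho$ is small. By (3),
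\[
\limsup_{\rho\to0}\hm^\rho\Big(U\setminus\bigcup_zV_z\Big)\leq\hm(U)-\int\psi\,d\hm ,
\]
and the right side can be made arbitrarily small. Together with (1), this proves (4). Uniformity on compact sets of functions follows by taking finite nets, since all the measures involved have bounded mass.

Finally, suppose that (5) fails along a sequence. We may assume that $r/\rho$ has a limit in $[0,\infty]$. If the limit is positive and finite, the blow-up above gives a contradiction. If it is $0$, the rescalings of $\om^\rho$ by $1/r$ converge to a half-space, because $\om^\rho$ is uniformly smooth at scale $\rho$. If it is $\infty$, they again converge to a half-space, because $\om^\rho$ is $3\rho$-close to the smooth domain $\om$ and $r\to0$.
\end{proof}

\subsection{The iteration}

Let $\om_0$ be smooth and $M$-admissible. Extend its Poisson kernel $k_0$ to a continuous function on $\ree$, constant near infinity, without changing its minimum $\underline k$ or its maximum $\overline k$. Fix $0<\tau_0<\underline k$. We treat two cases simultaneously:
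\begin{enumerate}
\item[(I)] $\tau\equiv\tau_0$ and $U_0=\ree$;
\item[(II)] $\tau(Y)=\tau_0\min(1,|Y-z_0|)^{1/2}$ and $U_0=\ree\setminus\{z_0\}$, where $\om_0$ is the unit ball and $z_0\in\partial\om_0$.
\end{enumerate}
The function $\tau$ is the value to which we try to bring the Poisson kernel down. Choose $0<\theta<1$ with $\lambda<\theta^p$, and set
\[
u_j=\min\big(1,\ \theta^{-j}\tau/\overline k\,\big),\qquad j\geq0 .
\]

Given $\om_{j-1}$ and $U_{j-1}$, let $\om_j$ be the result of one round of bumps with $U=U_{j-1}$ and $\rho=\rho_j$. Denote its Green function, harmonic measure and Poisson kernel by $G_j$, $\hm_j$ and $k_j$. By Lemma \ref{l:round}(1) and Tietze's theorem, we can extend $k_j$ continuously, and constant near infinity, so that
\begin{equation}\label{e:jump}
C_2^{-1}k_{j-1}\leq k_j\leq C_2k_{j-1}\quad\text{on }\ree .
\end{equation}
We define the \emph{threshold} and the next \emph{active set} by
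\begin{equation}\label{e:T}
T_j=\max\Big(\tau,\ \max_{0\leq i\leq j}u_ik_i\Big),\qquad U_j=U_{j-1}\cap\{k_j>T_j\}.
\end{equation}
Note that $T_0=\tau<k_0$, that $T_j$ increases with $j$, and that $k_j>T_j$ on the open set $U_j$ for every $j\geq0$. The threshold is raised wherever $k_j$ fails to decay like $\theta^j$. In particular,
\begin{equation}\label{e:stop}
U_j\subset\{u_j<1\}=\{\tau<\theta^j\overline k\}.
\end{equation}

It remains to choose the scales $\rho_j$. Let $\varphi_{x,r}(Y)=\min\big(1,(3-|Y-x|/r)_+\big)$, which equals $1$ on $B(x,2r)$ and vanishes off $B(x,3r)$. For $l\geq1$ let
\[
\F_l=\{\varphi_{x,r}:\ \dist(x,\partial\om_l)\leq\rho_l,\ \ \rho_l\leq r\leq10\diam\om_0\}.
\]
This family is compact, and the quantities
\[
a_l(\varphi)=\int\varphi\,k_l^p\,d\hm_l,\qquad b_l(\varphi)=\int\varphi\,d\hm_l
\]
have positive lower bounds on it. Let $\eta>0$ be small, depending on $M$ and $H$. By Lemma \ref{l:round}, we can choose $\rho_m$ inductively so small that the following conditions hold.
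\begin{enumerate}
\item[(A)] Each $k_i$ with $i<m$ varies by a factor of at most $2$ on every ball of radius $3\rho_m$. Also $\rho_m\leq\theta^{4m}$, and $\rho_m\leq\rho_{m-1}/100$ if $m\geq2$.
\item[(B)] $|\log(k_m/k_{m-1})|\leq2^{-m}$ on $\partial\om_{m-1}\setminus U_{m-1}$, and $|G_m-G_{m-1}|\leq2^{-m}$.
\item[(C)] Lemma \ref{l:round}(5) holds for $\om_m$ with parameter $\eta$, and $4\sqrt{\rho_m}\leq\eta$.
\item[(D)] For $1\leq l<m$, $\varphi\in\F_l$ and $l\leq i<m$,
\begin{align*}
\Big|\int\varphi\,d\hm_m-\int\varphi\,d\hm_{m-1}\Big|&\leq2^{-m}b_l(\varphi),\\
\int_{U_{m-1}}\varphi\,k_m^p\,d\hm_m&\leq\lambda\int_{U_{m-1}}\varphi\,k_{m-1}^p\,d\hm_{m-1}+(\lambda/2)^ma_l(\varphi),\\
\int_{U_{i-1}}\varphi\,k_i^p\,d\hm_m&\leq\int_{U_{i-1}}\varphi\,k_i^p\,d\hm_{m-1}+(\lambda/2)^ma_l(\varphi).
\end{align*}
\end{enumerate}
The first scale $\rho_1$ may be taken as small as we like in terms of $\om_0$.

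Let $\om$ be the set of points that belong to $\om_j$ for all large $j$. In case (I), \eqref{e:stop} shows that $U_j$ is eventually empty, so $\om=\om_j$ for large $j$, and $\om$ is smooth. In case (II), the sets $U_j$ shrink to $z_0$. The domains then stabilize outside every neighborhood of $z_0$, so $\om$ is open and is smooth except at $z_0\in\pom$. In both cases $\om$ is $4\rho_{j+1}$-close to $\om_j$ for every $j\geq0$.

\begin{lemma}\label{l:geom}
The domain $\om$ is $M'$-admissible, with $M'=M'(n,q,M)$. Its NTA constants are controlled by $n,q,M$ and those of $\om_0$.
\end{lemma}

\begin{proof}
Let $x\in\pom$ and $0<r<\diam\pom$. Suppose first that $\sqrt{\rho_{j+1}}\leq r<\sqrt{\rho_j}$ for some $j\geq1$. By (C), $\om$ is $2\eta r$-close in $B(x,r/(2\eta))$ to a similar copy of some $H_Z$. By Remark \ref{r:scale}, we have (G1), (G2) and an exterior corkscrew at $(x,r)$, and hence also \eqref{e:content}.

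If $r\geq\sqrt{\rho_1}$, then $\om$ is $\eta r$-close to $\om_0$. So (G1), (G2) and the exterior corkscrews of $\om_0$ pass to $\om$. The set $\pom$ lies in a thin tubular neighborhood of $\partial\om_0$ and separates its two sides. The nearest point projection, which is $2$-Lipschitz there, therefore maps $\pom$ onto $\partial\om_0$, and it moves points by at most $4\rho_1$. Thus \eqref{e:content} passes to $\om$ as well. The lemma now follows from Remark \ref{r:scale}.
\end{proof}

By (B), the functions $G_j$ converge uniformly to the Green function of $\om$, so $\hm_j\to\hm$ weakly. In case (II), $\hm(\{z_0\})=0$ by Lemma \ref{l:std}(d), and we disregard this point when integrating. By (B) again, $d\hm=k\,d\sigma$ with $k=\lim_jk_j$, and the convergence is uniform on compact subsets of the smooth part of $\pom$.

\subsection{The reverse H\"older inequality}

\begin{lemma}\label{l:two}
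Let $l\geq1$. On $\pom\cap U_0$ we have
\begin{equation}\label{e:point}
T_l^p\ \lesssim\ k^p\ \lesssim\ T_l^p+\sum_{i>l}u_i^p\,k_i^p\,1_{U_{i-1}} .
\end{equation}
For $\varphi\in\F_l$ and $i>l$ we have
\begin{equation}\label{e:mean}
\frac12\,b_l(\varphi)\leq\int\varphi\,d\hm\leq\frac32\,b_l(\varphi),\qquad\int_{U_{i-1}}\varphi\,k_i^p\,d\hm\leq3\lambda^{i-l}a_l(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\pom\cap U_0$, and let $s\geq1$ be the first index with $y\notin U_s$. Then $y\in\partial\om_j$ for all $j\geq s$, and (B) gives
\begin{equation}\label{e:frozen}
k_j(y)\approx k_s(y)\approx k(y),\qquad j\geq s .
\end{equation}
Since $y\in U_{s-1}$, we have $T_{s-1}(y)<k_{s-1}(y)\leq C_2k_s(y)$. As $u_i\leq1$, it follows from \eqref{e:frozen} that $T_j(y)\lesssim k(y)$ for every $j$. On the other hand $y\notin U_s$, so $k(y)\lesssim k_s(y)\leq T_s(y)$. Because $y\in U_{i-1}$ for all $i\leq s$, the right side of \eqref{e:point} at $y$ is at least $T_s(y)^p$. This proves \eqref{e:point}.

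The first part of \eqref{e:mean} follows by summing the first line of (D) over $m>l$. The second line of (D), iterated with the inclusions $U_{m-1}\subset U_{m-2}$, gives $\int_{U_{i-1}}\varphi k_i^p\,d\hm_i\leq2\lambda^{i-l}a_l(\varphi)$. By the third line, the same integral taken with respect to $\hm_m$, $m>i$, is at most $3\lambda^{i-l}a_l(\varphi)$. We conclude by Fatou's lemma.
\end{proof}

Let $\Delta=\Delta(x,r)$ be a surface ball of $\om$. We may assume that $r\leq10\diam\om_0$. Let $l\geq1$ be the least index with $\rho_l\leq r$. Then $\varphi=\varphi_{x,r}$ belongs to $\F_l$. A star will denote the supremum of a function over $B(x,3r)$. We claim that
\begin{equation}\label{e:osc}
u_l^*\,k_l\lesssim T_l^*\qquad\text{and}\qquad T_l\gtrsim\frac{\tau}{\tau^*}\,T_l^*\qquad\text{on }B(x,3r).
\end{equation}
If $l\geq2$, then $r<\rho_{l-1}$. By (A) and \eqref{e:jump}, each $k_i$ with $i\leq l$ then varies by a factor of at most $2C_2^4$ on $B(x,3r)$. Since $u_i\geq(\tau/\tau^*)u_i^*$ on this ball, \eqref{e:osc} follows from \eqref{e:T}. If $l=1$, then $k_1\leq C_2\overline k$, so $u_1^*k_1\lesssim\tau^*$ and $T_1\approx\tau$. Again \eqref{e:osc} follows.

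We now use Lemma \ref{l:two}, the inequality $u_i\leq\theta^{l-i}u_l$ for $i\geq l$, the first part of \eqref{e:osc}, and the doubling property of $\hm$. They give
\begin{align}
\int_\Delta k^q\,d\sigma=\int_\Delta k^p\,d\hm
&\lesssim (T_l^*)^p\,\hm(\Delta)+\sum_{i>l}\Big(\frac{\lambda}{\theta^p}\Big)^{i-l}(u_l^*)^p\,a_l(\varphi)\label{e:up}\\
&\lesssim(T_l^*)^p\big(\hm(\Delta)+b_l(\varphi)\big)\lesssim(T_l^*)^p\,\hm(\Delta).\notag
\end{align}
By \eqref{e:point} and the second part of \eqref{e:osc},
\begin{equation}\label{e:down}
\sigma(\Delta)=\int_\Delta\frac{d\hm}{k}\lesssim\frac1{T_l^*}\int_\Delta\frac{\tau^*}{\tau}\,d\hm\lesssim\frac{\hm(\Delta)}{T_l^*}.
\end{equation}
The last inequality is trivial in case (I), and also in case (II) when $|x-z_0|\geq6r$. In the remaining situation $\tau^*/\tau(y)\lesssim(r/|y-z_0|)^{1/2}$. We then sum over dyadic annuli about $z_0$, using Lemma \ref{l:std}(a),(d) and the fact that $n-1>1/2$.

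In particular $\sigma(\pom)<\infty$. Eliminating $T_l^*$ between \eqref{e:up} and \eqref{e:down}, we obtain
\[
\int_\Delta k^q\,d\sigma\lesssim\hm(\Delta)^q\,\sigma(\Delta)^{1-q}.
\]
This is $(RH_q)$, and its constant depends only on $n$, $q$ and $M$. It does not depend on $\tau_0$, on the number of rounds, or on the smoothness of $\om_0$. Moreover, H\"older's inequality and \eqref{e:up} give
\begin{equation}\label{e:area}
\sigma(\Delta)\gtrsim\hm(\Delta)/T_l^* .
\end{equation}

\subsection{Conclusion}

In case (I), apply \eqref{e:area} with $\Delta=\pom$ and $l=1$. This gives $\sigma(\pom)\gtrsim1/\tau_0$. Taking $\tau_0$ and then $\rho_1$ small, we obtain part (1) of Theorem \ref{t2}.

In case (II), we allow constants to depend on $\tau_0$. Since $z_0\notin U_0$, condition (B) gives $k_i(z_0)\approx1$ for all $i$. Let $\Delta=\Delta(z_0,\rho_l)$ with $l\geq2$. As in the proof of \eqref{e:osc}, $k_i\approx1$ on $B(z_0,3\rho_l)$ for $i\leq l$. Hence $\hm(\Delta)\approx b_l(\varphi_{z_0,\rho_l})\approx\rho_l^n$, and (A) gives $T_l^*\lesssim\theta^{-l}\rho_l^{1/2}\leq\theta^l$. By \eqref{e:area},
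\[
\frac{\sigma(\Delta(z_0,\rho_l))}{\rho_l^n}\gtrsim\theta^{-l}\longrightarrow\infty .
\]
So $\om$ is an NTA domain whose boundary is not ADR.

It remains to verify $(S_q)$. Let $y\in\pom$ and $0<r\leq 10\diam\om_0$, and let $l$ be the least index with $\rho_l\leq r$. The surface $\partial\om_{l-1}$ is uniformly smooth at scale $r$, and one round of bumps increases its area in a ball of radius $\gtrsim\rho_l$ by a bounded factor. So $\partial\om_l\cap B(y,3r)$ has area $\lesssim r^n$, and \eqref{e:mean} gives $\hm(\Delta(y,r))\lesssim k_l(y)\,r^n$. By \eqref{e:frozen} and \eqref{e:mean},
\[
\int\Big(\sup_{r>0}\frac{\hm(\Delta(y,r))}{r^n}\Big)^pd\hm(y)\lesssim\int k_1^p\,d\hm+\sum_{i>1}\int_{U_{i-1}}k_i^p\,d\hm\lesssim\sum_{i\geq0}\lambda^i<\infty .
\]
This proves part (2), and completes the proof of Theorem \ref{t2}.

\begin{remark}
For $q$ close to $1$ we may use the bump of Lemma \ref{l:wolff}, whose boundary is a graph. Each round is then realized by a diffeomorphism of $\ree$, and the domain $\om$ in Theorem \ref{t2}(1) is diffeomorphic to $\om_0$. The quantitative planar theorem therefore already fails among smooth topological balls in $\R^3$.
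\end{remark}

\begin{proof}[Proof of Corollary \ref{c2}]
For $q\geq q_n$, the inequality is Lemma \ref{l:cap}. If it held for some $1<q<q_n$, then Lemma \ref{l:rigid} would give a uniform bound for the areas of the domains in Theorem \ref{t2}(1), with $\om_0$ the unit ball. This is a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:wolff}}

We follow Wolff's idea \cite{Wo} of expanding to third order about the half-space. Let $\phi\in C_c^\infty(\R^n)$ and $H_t=\{x_{n+1}>t\phi(x)\}$, which is a similar copy of a bump. Let $h_t$ be its harmonic function, and set
\[
m_t(x)=|\nabla h_t(x,t\phi(x))|\,\sqrt{1+t^2|\nabla\phi(x)|^2}.
\]
The function $v_t=x_{n+1}-h_t$ is harmonic, decays at infinity, and has boundary values $t\phi$. On the boundary,
\[
m_t-1=t\nabla\phi\cdot\nabla_xv_t-\partial_{n+1}v_t .
\]
By \eqref{e:decay} and the divergence theorem, $\int(m_t-1)\,dx=0$.

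Flatten $H_t$ by the map $(x,y)\mapsto(x,y+t\phi(x)\zeta(y))$, where $\zeta$ is a cutoff equal to $1$ near $0$. We obtain an elliptic equation whose coefficients are analytic in $t$ and are those of the Laplacian outside a fixed compact set. By the Lax-Milgram lemma, Schauder estimates and reflection, $m_t-1$ depends analytically on small $t$ in the norm $\sup_x(1+|x|)^{n+1}|\cdot|$.

Let $\Lambda=(-\Delta_x)^{1/2}$. Expanding the boundary condition, we find that up to second order in $t$ the function $v_t$ is the Poisson extension of $t\phi+t^2\phi\Lambda\phi$. Therefore
\[
m_t=1+t\Lambda\phi+t^2\mu+O(t^3),\qquad\mu=\Lambda(\phi\Lambda\phi)+\dv(\phi\nabla\phi).
\]
Since $\Lambda^2=-\Delta_x$, we have
\[
\int(\Lambda\phi)^2=\int|\nabla\phi|^2,\qquad\int\mu\,\Lambda\phi=\int|\nabla\phi|^2\,\Lambda\phi .
\]
Now use $(1+s)\log(1+s)-s=s^2/2-s^3/6+O(s^4)$. The terms of order $t^2$ cancel, and we get
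\begin{align*}
\int_{\partial H_t}|\nabla h_t|\log|\nabla h_t|\,d\sigma
&=\int\big(m_t\log m_t-m_t+1\big)\,dx-\frac12\int m_t\log\big(1+t^2|\nabla\phi|^2\big)\,dx\\
&=t^3J(\phi)+O(t^4),
\end{align*}
where
\[
J(\phi)=\int\Big(\frac12|\nabla\phi|^2\,\Lambda\phi-\frac16(\Lambda\phi)^3\Big)\,dx .
\]

It suffices to find $\phi$ with $J(\phi)>0$, and then to take $t<0$ small. Because $n\geq2$, there are unit vectors $\xi_1,\xi_2,\xi_3\in\R^n$ with sum zero. Let $P(x)=\sum_j\cos(\xi_j\cdot x)$. The mean of $P^3$ is $3/2$. Since $\Delta P=-P$, integration by parts shows that the mean of $P|\nabla P|^2$ is $3/4$.

Let $\phi=\chi(x/R)P(x)$, where $0\leq\chi\in C_c^\infty(\R^n)$ and $\chi\not\equiv0$. All frequencies of $P$ have length $1$, so the Hausdorff-Young inequality gives $\|\Lambda\phi-\phi\|_{L^3}=O(R^{n/3-1})$. Also $\|\nabla\phi-\chi(x/R)\nabla P\|_{L^3}=O(R^{n/3-1})$. Hence
\[
\lim_{R\to\infty}R^{-n}J(\phi)=\Big(\frac38-\frac14\Big)\int\chi^3>0 ,
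\]
and the lemma follows. \qed

\end{document}
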